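# A short proof of the Chen–Grove rigidity theorem for submetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Grove described the manifold submetries $M\to X$ with $\sec M\ge1$ and $\operatorname{diam}X\ge\pi/2$. Their proof rests on the Gromoll–Grove–Wilking diameter rigidity theorem, and through it on the classification of Riemannian submersions of round spheres. We give a direct proof that uses neither. The main new step is an elementary argument with polynomials on horizontal planes. Diameter rigidity itself, including the Cayley plane, comes out as a special case.

## 1. Introduction

Throughout, $M$ is a complete connected Riemannian manifold of dimension $n\ge2$ with $\sec\ge1$. A *submetry* $f:M\to X$ maps each metric ball onto the ball of the same radius about the image point. It is a *manifold submetry* if its fibers are closed smooth submanifolds, possibly disconnected, and a geodesic orthogonal to one fiber is orthogonal to every fiber it meets. A union of fibers is called *saturated*.

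We reprove the following result [CG, Theorem 2.2].

**Theorem 1 (Chen–Grove).** *Let $f:M\to X$ be a manifold submetry with $\operatorname{diam}X\ge\pi/2$. Then one of the following holds, and (1) holds if $\operatorname{diam}X>\pi/2$.*

1. *Up to homeomorphism, $f$ is the suspension of a manifold submetry $F:\mathbb S^{n-1}\to Y$ of the unit sphere.*
2. *There is a Riemannian submersion $\Pi:\mathbb S\to M$ from a unit sphere, and $\mathbb S=\mathbb S_-*\mathbb S_+$ for two nonempty orthogonal great spheres saturated for $f\circ\Pi$. The map $f\circ\Pi$ and its restrictions to $\mathbb S_\pm$ are manifold submetries. Here $\Pi$ is the identity or a complex or quaternionic Hopf map, followed by a Riemannian covering.*
3. *$M$ is isometric to the Cayley plane $\mathbb{OP}^2$, and $f$ has a point fiber.*

The three theorems in the introduction of [CG] follow.

**Corollary 2.**

(a) *If $f:M\to N$ is a Riemannian submersion and not an isometry, then $\operatorname{diam}N\le\pi/2$. Equality holds if and only if (2) holds.*

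(b) *Any two leaves of a Riemannian foliation of $M$ with positive-dimensional leaves are at distance at most $\pi/2$. If equality occurs, there is a Riemannian submersion $\mathbb S\to M$.*

(c) *Let a compact Lie group $G$ act isometrically on $M$ with $\operatorname{diam}M/G\ge\pi/2$. Then $M$ is a twisted sphere and the action is topologically the suspension of a linear action; or the action is induced, through a Riemannian submersion $\mathbb S\to M$, by a reducible linear action; or $M=\mathbb{OP}^2$ and $G$ has a fixed point.*

This wording corrects two slips in [CG]. In (a), the mere existence of a submersion $\mathbb S\to M$ does not force equality: the base of $\mathbb S^3\to\mathbb S^3/\{\pm1,\pm i,\pm j,\pm k\}$ has diameter $\pi/3$. In (c), the fixed point need not be isolated: the fixed set of $\mathsf G_2$ on $\mathbb{OP}^2$ is $\mathbb{RP}^2$.

**Previous proofs.** The only proof of Theorem 1 known to me is that of [CG]. It quotes the diameter rigidity theorem [GG1, W] and reruns several arguments from inside [GG1]. It also uses the diameter sphere theorem [GS], Frankel's theorem, and critical point theory in Alexandrov spaces.

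Diameter rigidity in turn requires that certain submersions of round spheres be Hopf fibrations. This comes from the classification of low-dimensional metric foliations [GG2] and, for the Cayley plane, from Wilking's Morse theory of closed geodesics [W]. Cao and Tang [CT] proposed a route without loop spaces, which starts from [GG1] and which they describe as longer. Guijarro and Wilhelm [GW, Theorem F] extended the diameter bound to intermediate Ricci curvature.

**What is new.** The proof below uses none of these theorems and no lemma of [CG]. Its inputs are the general tools listed in Section 2.

- Section 4 replaces [GG2] and [W] by an elementary argument. It shows that a certain function is a biquadratic polynomial, and then examines its maximum.
- Section 5 shows that $M$ is symmetric without identifying any fibration. No separate treatment is needed for homotopy spheres, for $\operatorname{diam}M>\pi/2$, or for nontrivial fundamental group.
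- Section 6 constructs the fiber-preserving homeomorphism in (1) from one gradient flow on $M$.

Dual sets, the submersion in Lemma 4, the use of holonomy to obtain it, and the passage to duals of points are ideas of Gromoll and Grove [GG1]. The boundary argument in Lemma 7 follows Boltner and [CG]. All of these steps are proved here.

## 2. Standard tools

A *segment* is a minimizing geodesic. For a nonempty closed set $K$, write $d_K=d(K,\cdot)$, and let $\operatorname{Dir}_x(K)$ be the set of unit initial vectors of shortest segments from $x\notin K$ to $K$. By first variation, the derivative of $d_K$ at $x$ in direction $w$ is $-\max_{v\in\operatorname{Dir}_x(K)}\langle v,w\rangle$. The point $x$ is *critical* for $d_K$ if $0\in\operatorname{conv}\operatorname{Dir}_x(K)$.

**Comparison** [CE]. If segments of lengths $a,b$ leave a point at angle $\theta$ and end at distance $c$ from each other, Toponogov's theorem gives
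$$\cos c\ge\cos a\cos b+\sin a\sin b\cos\theta. \tag{T}$$
In particular $\theta>\pi/2$ if $a,b<\pi/2\le c$. If $m$ is the midpoint of a segment of length $2\delta$ from $x$ to $y$, adding two instances of (T) gives
$$2\cos\delta\,\cos d_p(m)\le\cos d_p(x)+\cos d_p(y). \tag{M}$$

Put $K'=\{d_K\ge\pi/2\}$. When $K'$ is nonempty, $K\subset K''$ and $K'''=K'$. By (M), $K'$ is *convex*: it contains every segment of length less than $\pi$ between its points. If $K'$ is disconnected, then $\operatorname{diam}M=\pi$. In that case $M$ is the unit sphere, by Toponogov's maximal diameter theorem, and $K'$ is an antipodal pair.

**Convex sets** [ChG, §1], [CE, Ch. 8]. A compact connected convex set $C$ is a topological manifold with possibly empty boundary $\partial C$ and smooth totally geodesic interior. Its closed tangent cone $T_xC$ is convex, and is a linear subspace exactly when $x\notin\partial C$. A geodesic from $x$ immediately enters the interior of $C$ exactly when its velocity is in the relative interior of $T_xC$.

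If $\partial C\ne\emptyset$, then $d_{\partial C}$ is concave along geodesics in $C$. As the curvature is positive, it has a unique maximum point on $C$, the *soul*. A one-point set is its own soul.

**Isotopy lemma** [GS]. If $B$ is a closed submanifold and $d_B$ has no critical point in $\{0<d_B<r\}$, then $\{d_B<r\}$ retracts onto $B$.

**Cartan's classification** [H]. A complete simply connected locally symmetric space of positive curvature is, up to scale, a round sphere, $\mathbb{CP}^m$, $\mathbb{HP}^m$ ($m\ge2$), or $\mathbb{OP}^2$.

The remaining tools involve no curvature hypothesis and are used only in Section 6.

**Manifold submetries** [MR, §3], [KL, Propositions 12.5 and 12.7].

- **(S1)** If $\gamma$ is a geodesic orthogonal to the fibers and $f(y)=f(\gamma(0))$, there is a geodesic $\tilde\gamma$ with $\tilde\gamma(0)=y$ and $f\circ\tilde\gamma=f\circ\gamma$.
- **(S2)** If $\{p\}$ is a fiber and $r$ is small, the fibers of $v\mapsto f(\exp_prv)$ on the unit sphere of $T_pM$ are those of a manifold submetry $F$, the infinitesimal submetry at $p$.

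**Lasry–Lions regularization** [B, Proposition 2]. If $\varphi$ is semiconcave on a compact manifold, as $d_p^2/2$ is, then
$$\varphi_\varepsilon(x)=\max_y\big(\varphi(y)-d(x,y)^2/2\varepsilon\big)$$
is $C^{1,1}$ for small $\varepsilon>0$.

## 3. Dual pairs

A *dual pair* $(A,B)$ consists of nonempty connected sets with $A=B'$ and $B=A'$, where $B$ has positive dimension and no boundary. Thus $B$ is a closed totally geodesic submanifold. Fix a dual pair and a point $p\in A$.

At a point outside $A\cup B$, every direction to $A$ makes an obtuse angle with every direction to $B$, by (T). Such a point is not critical for $d_B$. Hence
$$M\setminus A\ \text{ retracts onto }B. \tag{3.1}$$

**Lemma 3.** *We have $d_p=\pi/2$ on $B$. The sets $\operatorname{Dir}_b(p)$, $b\in B$, are normal to $B$ and invariant under parallel transport along $B$.*

*Proof.* The function $u=\cos d_p$ is nonpositive on $B$. Applying (M) at a maximum point of $u|_B$ shows that $u|_B$ vanishes at and near that point. Since $B$ is connected, $u|_B=0$. Normality follows by first variation.

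The derivative of $u$ at $b\in B$ in direction $w$ is $H(w)=\max_{v\in\operatorname{Dir}_b(p)}\langle v,w\rangle$. Let $\beta$ be a unit-speed geodesic in $B$, and let $w(s)$ be a parallel field of $TM$ along it. The geodesics with initial velocities $\dot\beta(0)+\varepsilon w(0)$ have variation field $J(s)=sw(s)+O(s^3)$. Apply (M) to them on a short interval $[0,2\delta]$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. This gives $2\cos\delta\,H(J(\delta))\le H(J(2\delta))$, so
$$H(w(\delta))\le H(w(2\delta))+O(\delta^2).$$
Shifting and reversing $\beta$, we get $|H(w(s+\delta))-H(w(s))|=O(\delta^2)$. Thus $H(w(s))$ is constant.

Since $\operatorname{Dir}_b(p)=\{w:|w|=H(w)=1\}$, this proves invariance along geodesics. Approximation by broken geodesics gives it along all piecewise smooth curves. ∎

Write $\gamma_v(t)=\exp(tv)$. The map
$$\iota(v)=-\dot\gamma_v(\pi/2)$$
is a smooth involution of the unit tangent bundle of $M$.

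**Lemma 4.**

(a) *$A$ has no boundary, and $\operatorname{Dir}_b(p)$ is a single orbit of the closure of the holonomy group of the normal bundle $\nu B$ at $b$.*

(b) *Let $S_p$ be the unit sphere of $\nu_pA$. Then $\sigma_p(w)=\gamma_w(\pi/2)$ defines a Riemannian submersion $\sigma_p:S_p\to B$. Its horizontal curves are the curves $\iota(v(s))$, where $v$ is a parallel field of directions to $p$ along a curve in $B$. The horizontal curves from any one point reach a dense subset of $S_p$.*

*Proof.* (a) Take one orbit in $\operatorname{Dir}_b(p)$, and let $Q$ be the union of its parallel translates. It is a closed manifold fibering over $B$. The projection $Q\to B$ is not null-homotopic. Otherwise homotopy lifting would deform $\mathrm{id}_Q$ into a fiber, which has smaller dimension, although $H_{\dim Q}(Q;\mathbb Z_2)\neq0$.

Let $N$ be the set of unit vectors in the cone $\{w\in T_pM:\langle w,T_pA\rangle\le0\}$. By first variation, $N$ contains $\operatorname{Dir}_p(B)$, which contains $\iota(Q)$. By convexity, $\exp_p(\varepsilon N)$ misses $A$ for small $\varepsilon>0$. Moving along the segments to $p$ shows that the projection $Q\to B$ is homotopic in $M\setminus A$ to $v\mapsto\exp_p(\varepsilon\iota(v))$. By (3.1), therefore, $\iota:Q\to N$ is not null-homotopic.

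If $w\in N$ and $-w\notin\iota(Q)$, the normalized straight-line homotopy would contract this map to $w$. Hence $-N\subset\iota(Q)\subset N$, and both inclusions are equalities. So $T_pA$ is linear, $N=S_p$, and $Q$ is the set of all directions from $B$ to $p$. As $p\in A$ was arbitrary, this proves (a).

(b) Since $S_p=\iota(Q)$, the map $\sigma_p$ takes values in $B$. Let $w\in S_p$, and let $e$ be a parallel unit field along $\gamma=\gamma_w$ with $e(\pi/2)$ tangent to $B$. The segment $\gamma$ minimizes distance to $B$, so second variation with the field $\sin t\,e(t)$ gives
$$0\le\int_0^{\pi/2}\big(\cos^2t-\sin^2t\,\sec(\dot\gamma,e)\big)\,dt.$$
Thus
$$\sec(\dot\gamma,e)\equiv1. \tag{3.2}$$
This is the minimal curvature, so $R(e,\dot\gamma)\dot\gamma=e$.

A parallel field $v(s)$ with $v(0)=\iota(w)$, along a curve in $B$ with initial velocity $e(\pi/2)$, gives a variation of $\gamma$ fixing $p$. Its Jacobi field has value $e(\pi/2)$ and derivative $0$ at $\pi/2$, so it is $\sin t\,e(t)$. Hence $\iota(v(s))$ has initial velocity $e(0)\in T_wS_p$.

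Every Jacobi field along $\gamma$ satisfies $\langle J,e\rangle''=-\langle J,e\rangle$. Therefore $\langle d\sigma_p(\xi),e(\pi/2)\rangle=\langle\xi,e(0)\rangle$ for all $\xi\in T_wS_p$. The adjoint of $d\sigma_p$ is thus the isometric embedding $e(\pi/2)\mapsto e(0)$. So $\sigma_p$ is a Riemannian submersion with the stated horizontal curves. Density follows from (a). ∎

We record three consequences. Let $k=n-1-\dim A-\dim B$ be the fiber dimension of $\sigma_p$.

- If $A$ is not a point, $(B,A)$ is also a dual pair.
- Every point of $M$ lies on a segment from $A$ to $B$: extend a shortest segment from $A$ to it.
- If $k\ge1$, then $\iota$ maps the unit normal bundle of $A$ diffeomorphically onto that of $B$. Indeed, it is an embedding between closed $(n-1)$-manifolds, and the target is connected.

## 4. The fibers are great spheres

**Proposition 5.** *If $M$ is simply connected and $k\ge1$, the fibers of $\sigma_p$ are great spheres.*

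### The case $\dim A>0$

Let $\Gamma$ be the closure of the holonomy group of $\nu A$ at $p$. By Lemma 4(a) for $(B,A)$, the fibers of $\sigma_p$ are the $\Gamma$-orbits. An element of $\Gamma$ that fixes a point of $S_p$ fixes all horizontal curves from that point, hence a dense set. So $\Gamma$ acts freely.

Let $\xi\neq0$ lie in its Lie algebra $\mathfrak g$, scaled to have operator norm $1$. Then $e^{2\pi\xi}$ fixes a unit vector, so it is the identity. The eigenvalues of $\xi$ are therefore among $0,\pm i$, and freeness excludes $0$. Hence $e^{t\xi}w=\cos t\,w+\sin t\,\xi w$. So the component of the fiber through $w$ is the unit sphere of $\mathbb Rw+\mathfrak gw$.

Finally, $A$ has codimension $\dim B+k+1\ge3$. Thus $M\setminus A$ and its retract $B$ are simply connected, and the fibers are connected.

### The case $A=\{p\}$

Now $S_p$ is the unit sphere of $T_pM=\mathbb R^n$, and $\iota$ maps each unit normal sphere of $B$ diffeomorphically onto a fiber. We show that these maps are odd and $1$-Lipschitz. Let $V_a\subset\mathbb R^n$ be the tangent space of the fiber at $a\in S_p$.

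Let $c$ be a unit-speed horizontal great circle, and let $P_s$ be parallel transport along the geodesic $\sigma_p\circ c$. Put $\iota_s=\iota\circ P_s$, defined on the unit normal sphere of $B$ at $\sigma_p(c(0))$. Each curve $s\mapsto\iota_s(v)$ is a horizontal lift of this geodesic, hence a great circle. So
$$\iota_s=\cos s\,\iota_0+\sin s\,\iota_{\pi/2}. \tag{4.1}$$

**Step 1. The spaces $V_{c(s)}^\perp$, $s\in\mathbb R$, span $\mathbb R^n$.**

Put $L=d\iota_{\pi/2}\circ(d\iota_0)^{-1}:V_{c(0)}\to\mathbb R^n$. By (4.1), $\cos s+\sin s\,L$ maps $V_{c(0)}$ isomorphically onto $V_{c(s)}$. The form $\langle L\,\cdot,\cdot\rangle$ on $V_{c(0)}$ is symmetric: up to sign, it is the second fundamental form of the fiber for the normal field $\iota_{\pi/2}$.

Let $U=\bigcap_sV_{c(s)}$. For $u\in U$, both $u$ and $\cos s\,u+\sin s\,Lu$ lie in $V_{c(s)}$. So $Lu\in V_{c(s)}$ when $\sin s\ne0$, and by continuity for all $s$. Thus $L$ restricts to a symmetric endomorphism of $U$. An eigenvector would be killed by $\cos s+\sin s\,L$ for some $s$. Hence $U=0$.

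Call the plane spanned by a horizontal great circle a *horizontal plane*.

**Step 2. Let $\phi$ be smooth on $\mathbb R^n\setminus\{0\}$ and positively homogeneous of integer degree $d\ge0$. If $\phi$ is polynomial on every horizontal plane, then it is a polynomial.**

If $d=0$, then $\phi$ is constant along horizontal curves, hence constant by Lemma 4(b).

Let $d>0$ and $a\in S_p$. Every line through $a$ in $V_a^\perp$ lies in a horizontal plane. So on $V_a^\perp$ the function $\phi$ equals its Taylor polynomial of order $d$ at $a$. Consequently $\partial_y\phi$ is polynomial on $V_a^\perp$ for each $y\in V_a^\perp$.

The plane of a horizontal great circle $c$ lies in every $V_{c(s)}^\perp$. By Step 1 and linearity in $y$, the function $\partial_y\phi$ is polynomial on this plane for *every* $y\in\mathbb R^n$. By induction all $\partial_y\phi$ are polynomials, and so is $\phi$.

**Step 3. On the unit normal spheres of $B$ we have $\iota(-v)=-\iota(v)$.**

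Define $\tau:S_p\to S_p$ by $\tau(\iota(v))=\iota(-v)$, and extend it homogeneously with degree $1$. It is linear on horizontal planes by (4.1), hence linear by Step 2. It is an involution fixing no unit vector, so $\tau=-\mathrm{id}$.

**Step 4. On these spheres $\iota$ is $1$-Lipschitz.**

For $a=\iota(v)\in S_p$, let $D_a$ be the differential at $v$ of the restriction of $\iota$ to the normal sphere containing $v$. Its image is $V_a$. Put
$$\kappa(a,\eta)=|D_a^*\eta|^2\qquad(\eta\in\mathbb R^n),$$
and extend $\kappa$ homogeneously with degree $2$ in $a$. Since $P_s$ is an isometry, (4.1) gives, along any horizontal great circle,
$$\kappa(c(s),\eta)=\big|\cos s\,(d\iota_0)^*\eta+\sin s\,(d\iota_{\pi/2})^*\eta\big|^2 .$$
By Step 2, $\kappa$ is a quadratic form in $a$, as well as in $\eta$.

Now $\kappa\ge0$, and $\kappa(a,a)=0$ because $a\perp V_a$. A zero of a nonnegative quadratic form lies in its kernel. Hence
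$$\kappa(a+t\eta,\eta)=\kappa(a,\eta)=\kappa(a,\eta+ta).$$
These shears generate $SL_2(\mathbb R)$, so $\kappa(c,\dot c)$ is constant along *every* great circle $c$ of $S_p$.

Let $\mu=\max_a\|D_a\|>0$. Then $\mu^2$ is the maximum of $\kappa$ on pairs of unit vectors. At a maximizing pair $(a,\eta)$ we have $D_aD_a^*\eta=\mu^2\eta$. So $\eta\in V_a$, and $\eta$ is the image under $D_a$ of a vector of length $1/\mu$.

Along $c(s)=\cos s\,a+\sin s\,\eta$, all pairs $(c,\dot c)$ are maximizing. Thus $c$ stays in one fiber, and $\iota^{-1}\circ c$ is a curve of speed $1/\mu$ in one unit normal sphere. By Step 3 it joins antipodal points in time $\pi$. Therefore $\mu\le1$.

**Conclusion.** For $v,w$ in one unit normal sphere, Steps 3 and 4 give
$$\pi=\angle(\iota v,\iota w)+\angle(\iota w,\iota(-v))\le\angle(v,w)+\angle(w,-v)=\pi .$$
So $\iota$ preserves angles on that sphere, and its image is a great sphere. ∎

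## 5. A dual pair forces symmetry

**Theorem 6.** *If $M$ is simply connected and contains a dual pair, then $M$ is the unit sphere, or one of $\mathbb{CP}^m$, $\mathbb{HP}^m$ ($m\ge2$), $\mathbb{OP}^2$ with its standard metric of curvature between $1$ and $4$.*

*Proof.* First suppose some dual pair $(A,B)$ has $k=0$. Consider the $(n-1)$-manifold of segments from $A$ to $B$. By the proof of Lemma 4(b), moving the endpoint in $B$ gives Jacobi fields $\sin t\,e(t)$. If $\dim A>0$, moving the endpoint in $A$ likewise gives fields $\cos t\,\tilde e(t)$, with $\tilde e$ parallel and $\tilde e(0)$ tangent to $A$.

The two families are orthogonal, since $e(0)\perp A$. They span all variations, since $k=0$. So on the dense set $M\setminus(A\cup B)$ the metric is locally
$$dt^2+\cos^2t\,g_A+\sin^2t\,g_B .$$
The map $\sigma_p$ is a local isometry, so $B$ is locally a unit sphere. The same holds for $A$ unless it is a point. The displayed metric therefore has constant curvature $1$, and we are done.

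We may now assume that Proposition 5 applies to every dual pair.

**Claim.** *Let $(A,B)$ be a dual pair and $x\in B$. Then $B\cap x'\neq\emptyset$, and $(\{x\},x')$ is a dual pair. Moreover, $x'$ contains every complete geodesic that extends a segment from $A$ to $B\cap x'$.*

Fix $p\in A$. The fiber $\sigma_p^{-1}(x)$ is the unit sphere of a proper subspace $W\subset\nu_pA$. Distances in $B$ are distances between fibers. So they are at most $\pi/2$, and $\sigma_p^{-1}(B\cap x')$ is the unit sphere of $W^\perp$. Since $A\subset x'$, we have $x''\subset B$. The fiber over any point of $x''$ lies in $W^{\perp\perp}=W$. Hence $x''=\{x\}$.

Extend a segment from $A$ to $y\in B\cap x'$. Beyond $y$ it returns to $A$ in time $\pi/2$, as all geodesics normal to $B$ do. Beyond $A$ it returns to $y$ in time $\pi/2$, because the fibers are antipodally invariant. The complete geodesic thus consists of segments between $A$ and $y$, and lies in $x'$ by convexity.

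Every $z\in x'$ lies on such a geodesic. This is clear for $z\in A$. Otherwise $z$ lies on a segment from $A$ to some $y\in B$ with $d(y,z)<\pi/2$. This segment is normal to $B$, so (T) gives
$$0\ge\cos d(x,z)\ge\cos d(x,y)\cos d(y,z),$$
and $y\in x'$.

In particular, $x'$ is connected and has positive dimension. If it had boundary, the bounded concave function $d_{\partial x'}$ would be constant on a complete geodesic through the soul. This contradicts uniqueness of the soul and proves the Claim.

Call $p$ a *pole* if $(\{p\},p')$ is a dual pair. Poles exist by the Claim. Let $\gamma$ be a unit-speed geodesic from a pole $p$, put $y=\gamma(\pi/2)\in p'$, and choose $x\in p'\cap y'$. By the Claim, $x$ is a pole, $\gamma\subset x'$, and all points of $x'$ are poles. Hence every point of $M$ is a pole, and every geodesic lies in the second member $B$ of some dual pair.

Such a $B$ is a symmetric space. To see this, reflect $S_p$ in the great sphere $\sigma_p^{-1}(b)$. The reflection reverses every horizontal geodesic from that fiber. So it maps the fiber over $\exp_b\xi$ onto the fiber over $\exp_b(-\xi)$, for each $\xi\in T_bB$. It therefore induces an isometry of $B$, the geodesic symmetry at $b$.

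Along a geodesic $\gamma\subset B$, the operator $R(\cdot,\dot\gamma)\dot\gamma$ preserves $TB$ and $\nu B$. It is parallel on $TB$ because $B$ is symmetric, and it is the identity on $\nu B$ by (3.2). Thus it is parallel along every geodesic of $M$.

Jacobi fields vanishing at $t=0$ are then odd in a parallel frame, so the local geodesic symmetries of $M$ are isometries. Cartan's classification applies, and (3.2) fixes the scale. ∎

## 6. Point fibers and suspensions

Let $f:M\to X$ be a manifold submetry. If $K$ is nonempty, closed and saturated, then $d_K$ is constant on fibers and is at most $\operatorname{diam}X$. In particular $K'$ is saturated.

**Lemma 7.** *Suppose $\operatorname{diam}X=\pi/2$. Let $C$ be a compact connected saturated convex set that is a point or has boundary. Then its soul $s$ is a fiber, and $d_s$ has no critical point in $C\setminus\{s\}$.*

*Proof.* Assume $C$ is not a point, and let $x\in\partial C$. Let $O_x$ be the relative interior of $T_xC$. Since this convex cone is not linear, $0\notin O_x$, and $-v\notin T_xC$ for $v\in O_x$.

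The tangent space of the fiber at $x$ is a linear subspace of $T_xC$. Subtracting a component in that subspace, we find $v\in O_x$ orthogonal to the fiber. Then $\gamma_v(t)$ lies in $C$ for small $t>0$ and outside $C$ for small $t<0$. By (S1), there is such a geodesic at every point of the fiber of $x$. There is none at an interior point of $C$. So $\partial C$ is saturated, and the unique maximum point $s$ of $d_{\partial C}$ on $C$ is a fiber.

Now let $x\in C\setminus\{s\}$. Every segment from $x$ to $s$ lies in $C$, and by concavity $d_{\partial C}$ has positive initial derivative along it. If $x\in\partial C$, this places $\operatorname{Dir}_x(s)$ in $O_x$. Otherwise all of $\operatorname{Dir}_x(s)$ makes an obtuse angle with a shortest segment to $\partial C$. In neither case is $x$ critical. ∎

**Lemma 8.** *Let $p\ne q$ be point fibers. Suppose that at each $x\neq p,q$ the directions to $p$ make angles at least $\pi/2$ with the directions to $q$, and that $x$ is not critical for both $d_p$ and $d_q$. Then conclusion (1) of Theorem 1 holds, and $M$ is a twisted sphere.*

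*Proof.* Regularize $\varphi=d_p^2/2$ and $\psi=d_q^2/2$ as in Section 2. Since $f$ is a submetry, $\varphi_\varepsilon$ is constant on fibers. Also $\varphi_\varepsilon\ge\varphi$, $\varphi_\varepsilon\to\varphi$ uniformly, and $\varphi_\varepsilon=\varphi/(1-\varepsilon)$ on a fixed ball about $p$.

The gradient $\nabla\varphi_\varepsilon(x)$ is the parallel translate of a supergradient of $\varphi$ at a maximizing point $y$, and $d(x,y)=O(\varepsilon)$. So these gradients are uniformly bounded. By first variation, if $x_\varepsilon\to x\ne p$, every limit of $\nabla\varphi_\varepsilon(x_\varepsilon)$ lies in $-d_p(x)\operatorname{conv}\operatorname{Dir}_x(p)$. The same statements hold for $\psi$ and $q$.

The gradient of the $C^{1,1}$ function $h=\varphi_\varepsilon/(\varphi_\varepsilon+\psi_\varepsilon)$ is a positive multiple of
$$\psi_\varepsilon\nabla\varphi_\varepsilon-\varphi_\varepsilon\nabla\psi_\varepsilon .$$
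Near $p$, the first term is radial and of order $d_p$, while the second is $O(d_p^2)$. So $\nabla h$ has positive radial component on a punctured ball about $p$ that is independent of small $\varepsilon$. The same holds for $-\nabla h$ near $q$.

For small $\varepsilon$, $\nabla h$ has no zero outside these balls. Otherwise a limit of zeros would give a point $x\neq p,q$ and vectors
$$\xi\in\operatorname{conv}\operatorname{Dir}_x(p),\qquad \zeta\in\operatorname{conv}\operatorname{Dir}_x(q),\qquad d_q(x)\,\xi=d_p(x)\,\zeta .$$
As $\langle\xi,\zeta\rangle\le0$, both vectors would vanish, contrary to the hypothesis. Fix such a small $\varepsilon$.

The flow $\Phi_t$ of the Lipschitz field $\nabla h$ maps fibers to fibers. This is an instance of a principle of Lytchak, and here is the proof. The function $h$ and its slope $|\nabla h|$ are constant on fibers. Let $\alpha$ be a flow line. Since $f$ is a submetry, $f\circ\alpha$ has a Lipschitz lift $\beta$ through any given point of the fiber of $\alpha(0)$, with $|\dot\beta|\le|\dot\alpha|$ (lift along finite subdivisions and use Arzelà–Ascoli). Almost everywhere,
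$$\langle\nabla h,\dot\beta\rangle=\tfrac{d}{dt}h(\alpha)=|\nabla h(\beta)|^2,\qquad|\dot\beta|\le|\nabla h(\beta)| .$$
Thus $\dot\beta=\nabla h(\beta)$, and $\beta$ is a flow line.

Every nonconstant flow line runs from $p$ to $q$ and crosses a given small sphere $\{d_p=r\}$ exactly once. Therefore $(v,t)\mapsto\Phi_t(\exp_prv)$, $t\in[-\infty,\infty]$, induces a homeomorphism from the suspension of $\mathbb S^{n-1}$ onto $M$. It carries the fibers of the suspension of the map $F$ in (S2) to the fibers of $f$. This is (1).

Finally, a smooth approximation of $\nabla h$ shows that the region between small balls about $p$ and $q$ is a smooth product. So $M$ is a twisted sphere. ∎

## 7. Proofs of the main results

**Proof of Theorem 1.** Composing a manifold submetry with a Riemannian submersion onto its domain gives a manifold submetry, directly from the definition. So does restricting a manifold submetry of a unit sphere to a saturated great sphere.

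We may therefore pass to the universal cover and assume that $M$ is simply connected. Indeed, conclusion (2) descends, while (1) and (3) provide a point fiber and so force the covering to be trivial. Put $D=\operatorname{diam}X$.

*Suppose $D>\pi/2$.* Take two fibers at distance $D$. If one contained points $x\ne y$, let $m$ be the midpoint of a segment between them, of length $2\delta$. Choose $z$ in the other fiber with $d(z,m)\le D$. Then (M) would give $\cos\delta\cos D\le\cos D$, which is false. So the two fibers are points $p,q$.

For $x\neq p,q$, the distances $a=d_p(x)$ and $b=d_q(x)$ lie in $(0,D]$, so $\cos a\cos b>\cos D$. By (T), the directions to $p$ make obtuse angles with the directions to $q$. Lemma 8 gives (1).

*Suppose $D=\pi/2$.* Consider all nonempty sets $K'$ with $K$ nonempty, closed and saturated. If one is disconnected, then $M$ is the unit sphere, and (2) holds with the antipodal pair $K'$ and its equator $K''$. Assume that they are all connected. There are two cases.

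**Case 1: one of them, $B$, has positive dimension and no boundary.** Then $A=B'$ and $B$ form a saturated dual pair, and Theorem 6 applies.

If $M=\mathbb{OP}^2$, the duals of two distinct points are distinct projective lines, which meet in one point. Since $\dim B>0$, the set $A$ must be a point. This is (3).

Otherwise let $\Pi:\mathbb S\to M$ be the identity or the Hopf map. The saturated sets $\mathbb S_-=\Pi^{-1}(A)$ and $\mathbb S_+=\Pi^{-1}(B)$ satisfy $\mathbb S_\pm=\mathbb S_\mp'$. So $\mathbb S_+$ is a convex closed submanifold, hence a great sphere, and $\mathbb S_-$ is its orthogonal great sphere. This is (2).

**Case 2: each of them is a point or has boundary.** Choose a fiber $K$ with $K'\ne\emptyset$. Let $p$ be the soul of $K'$, and let $q$ be the soul of $p'\supset K$. Both are fibers by Lemma 7. Since $d_p,d_q\le\pi/2=d(p,q)$, (T) gives the angle condition of Lemma 8.

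Let $x\neq p,q$. By Lemma 7, $x$ is not critical for $d_q$ if $x\in p'$, and not critical for $d_p$ if $x\in K'$. In the remaining case $d_p(x),d_K(x)<\pi/2$. By (T), a direction from $x$ to $K$ then makes an obtuse angle with all directions to $p$, so $x$ is not critical for $d_p$. Lemma 8 gives (1). ∎

**Proof of Corollary 2.** In (a), $f$ is a fiber bundle and not an isometry, so it has no point fiber. In (b), the leaf closures are the fibers of a manifold submetry [Mo], again without point fibers. This excludes (1) and (3), and gives both the bounds and the equality statements. Conversely, (2) provides fibers at distance $\pi/2$.

For (c), apply Theorem 1 to the orbit map. In case (1), the function $h$ of Lemma 8 is $G$-invariant, so the homeomorphism constructed there is equivariant for the isotropy representation at $p$. In case (2), every isometry of $M$ lifts to the universal cover. By the standard description of the isometries of spheres, $\mathbb{CP}^m$ and $\mathbb{HP}^m$ ($m\ge2$), it lifts further to an orthogonal map of $\mathbb S$. The lifts of the elements of $G$ form a group preserving $\mathbb S_\pm$, which is therefore reducible. In case (3), the point fiber is a fixed point. ∎

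**Remark.** Taking $f=\mathrm{id}_M$ recovers the diameter sphere theorem and diameter rigidity. If $\operatorname{diam}M>\pi/2$, then $M$ is a twisted sphere. If $\operatorname{diam}M=\pi/2$, then $M$ is a twisted sphere or is locally isometric to a compact rank one symmetric space.
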